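# A short proof of the Bertini theorems of Charles–Poonen and Ghosh–Krishna

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Krishna proved Bertini theorems for regularity, normality, reducedness, irreducibility and integrality. Their theorems hold over fields and discrete valuation rings, for hypersurfaces containing a prescribed subscheme. The deepest ingredient is the Charles–Poonen irreducibility theorem over finite fields. We replace it by a two-step argument that works in every dimension and with the prescribed subscheme present. A union bound shows that a random section has no small component, and counting closed points on fixed curves shows that it has a component of nearly full degree. The other properties follow from one transversality statement and a short depth argument.

## 1. Statements and background

Let $k$ be a field and $Z\subset\mathbb P^n_k$ a closed subscheme, possibly empty. Put $I_d=H^0(\mathcal I_Z(d))$ and $I=\bigoplus I_d$. Subschemes are locally closed. For a form $f$, write $H_f=\{f=0\}$ and $X_f=X\cap H_f$.

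If $k$ is finite, choose $f\in I_d$ uniformly at random. A property holds for **almost all** $f$ if its probability tends to $1$ as $d\to\infty$. It holds for **many** $f$ if the lower limit of its probability is positive; equivalently, it holds on a set of positive density.

If $k$ is infinite, both phrases mean that for each large $d$ the property holds at all $k$-points of a nonempty Zariski open subset of $I_d$. Over any field, finitely many "almost all" conditions may be added to a "many" condition.

**Theorem 1.** *Let $X\subset\mathbb P^n_k$ be irreducible (resp. geometrically irreducible) of dimension $m\ge2$, with $\dim(X\cap Z)\le m-2$. Then $X_f$ is irreducible (resp. geometrically irreducible) for almost all $f$.*

The next theorem uses three definitions.

- $\Delta(X)$ is the finite set consisting of the associated points of $X$ and the generic points of $X\setminus X_{\rm reg}$.
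- $\Sigma^b(X)=\{x:\operatorname{depth}\mathcal O_{X,x}=b<\dim\mathcal O_{X,x}\}$. This set is disjoint from the $S_{b+1}$-locus, and so from $X_{\rm reg}$.
- Put $\operatorname{edim}_xY=\dim_{\kappa(x)}\Omega_{Y/k}\otimes\kappa(x)$. We call $Z$ **thin** on $Y$ if
$$\dim\overline{\{x\}}+\operatorname{edim}_x(Y\cap Z)<\operatorname{edim}_xY\qquad\text{for all }x\in Y\cap Z.$$

For $Y$ smooth of pure dimension $m$, thinness is the Altman–Kleiman condition, written $\operatorname{tdim}(Y\cap Z)<m$ in [GK].

**Theorem 2.** *Let $X\subset\mathbb P^n_k$ be a subscheme, and let $T\supset\Delta(X)$ be a finite subset of $\mathbb P^n_k\setminus Z$. Assume that either* (i) *$Z$ is thin on $X_{\rm reg}$, or* (ii) *$Z\cap X_{\rm reg}$ is finite and reduced. Then many $f$ have all the following properties.*

1. *$H_f$ misses $T$. In particular $X_f$ is an effective Cartier divisor on $X$.*
2. *$(X_{\rm reg})_f$ is regular. In case* (i), *$(X_{\rm sm})_f$ is smooth.*
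3. *If an open $X'\subset X$ satisfies $R_a+S_b$ and $Z\cap\Sigma^b(X')=\emptyset$, then $X'_f$ satisfies $R_a+S_b$. This includes reducedness ($R_0+S_1$) and normality ($R_1+S_2$).*
4. *Under the hypotheses of Theorem 1, $X_f$ is irreducible. If also $X$ is reduced and $Z\cap\Sigma^1(X)=\emptyset$, then $X_f$ is integral. It is then geometrically integral if $X$ is so and $k$ is perfect.*

Theorem 3, in §5, is the version over a discrete valuation ring.

### Previous work

Over infinite fields, the normality theorem is due to Seidenberg [Se], and prescribed subschemes were treated by Altman and Kleiman [AK]. Over finite fields, smoothness is due to Poonen [P1], with prescribed subschemes treated in [P2, Gu, Wu]. Irreducibility over finite fields with $Z=\emptyset$ is due to Charles and Poonen [CP]. Earlier results over discrete valuation rings are in [JS, SS].

The general statements are those of Ghosh and Krishna [GK]. Theorem 1 contains their Theorem 5.7. Theorem 2 contains their Theorems 3.4, 3.6, 3.9, 3.10 and 4.5, and their integrality theorem, Theorem 5.8.

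To my knowledge, the existing proofs of Theorem 1 over finite fields all follow [CP]. That proof first treats surfaces, using resolution of singularities, the cone of curves and the Picard scheme, with a second count for geometric irreducibility. It then inducts on the dimension, using a sieve for singular points and an auxiliary irreducible section. Section 5 of [GK] quotes the surface case and adapts the rest to $Z$.

### What is new

The main contribution is the proof of Theorem 1 in §2. It uses no resolution, Picard scheme, cone of curves, smoothness sieve or induction on dimension. Singularities of $X$ play no role, and $Z$ costs only the choice of one form $h\in I$. The codimension hypothesis is needed only on $X$, whereas [GK, Theorem 5.7] imposes it on the closure of $X$.

Sections 3–5 streamline known methods. One normal form reduces all the regularity and smoothness statements, on and off $Z$ and over every field, to a single proposition. No result of [GK] or [CP], and no Bertini theorem over a finite or imperfect field, is assumed. I do not reprove the auxiliary results of [GK, §§4.3–4.4], such as the exact density formula and the normal crossing application, or the version of [CP] for morphisms.

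### Standard facts used

Besides basic commutative algebra and Serre vanishing, we use the following.

- **Classical Bertini** [Jo, Théorème 6.3]. Over an algebraically closed field, a general hyperplane section of an integral quasi-projective variety of dimension at least $2$ is integral.
- **Bézout's inequality** [Fu, Example 12.3.1]. The degrees of the irreducible components of an intersection of projective varieties sum to at most the product of the degrees of those varieties.
- **Riemann–Roch.** On an integral projective curve $\Gamma$, every line bundle $\mathcal L$ of large enough degree has $H^1(\mathcal L)=0$ and $h^0(\mathcal L)=\deg\mathcal L+\chi(\mathcal O_\Gamma)$.
- **Point counts.** A fixed geometrically irreducible curve over $\mathbb F_Q$ has $(1+o(1))Q^r/r$ closed points of degree $r$ [Ro, Theorem 5.12]. By Noether normalization, a fixed variety of dimension $w$ has $O(Q^{wr})$.
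- **Semicontinuity.** On a subscheme of projective space over a field or a discrete valuation ring, the regular locus is open [St, Tag 07PJ], and $\dim\mathcal O_x-\operatorname{depth}\mathcal O_x$ is upper semicontinuous [EGA, 6.11.2].

## 2. Irreducibility

Over $k=\mathbb F_q$ we repeatedly use a device of Poonen [P1]: if $f_0\in I_d$ is uniform and $f_1\in I_d$ is independent of $f_0$, then $f_0+f_1$ is uniform. We identify forms of degree $t$ with polynomials of degree at most $t$ on a standard affine chart. Put $\deg x=[\kappa(x):k]$, which is infinite if $x$ is not closed.

**Lemma A** (cf. [P1, §2]). *Let $k=\mathbb F_q$. A uniform polynomial of degree at most $t$ takes a given value at $x\in\mathbb A^n_k$ with probability at most $q^{-\min(t,\deg x)}$. If $x\notin Z$ is not closed, then $f(x)\ne0$ for almost all $f$.*

*Proof.* The images in $\kappa(x)$ of the spaces of polynomials of degree at most $0,1,2,\dots$ increase strictly until they fill the ring generated by the coordinates of $x$. That ring has $k$-dimension $\deg x$, which gives the bound. For the second claim, choose a form $h\in I$ with $h(x)\neq0$, and write $f=f_0+hg$ with $g$ uniform of degree $d-\deg h$. ∎

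### Set-up for Theorem 1

Let $V$ be an irreducible component of $X_{\bar k}$, with its reduced structure. It maps onto $X$, so $V_f$ maps onto $X_f$. It suffices to show that $V_f$ is irreducible for almost all $f$.

Choose a form $h\in I$ that does not vanish identically on $V$. Renumber the coordinates so that $x_1/x_0,\dots,x_m/x_0$ is a transcendence basis of $\bar k(V)$. Choose a dense open $U\subset V$ on which $hx_0$ has no zero and the projection
$$\rho=(x_1/x_0,\dots,x_m/x_0):U\to\mathbb A^m$$
has finite fibres, say of size at most $B$.

Neither $V$ nor any $(m-1)$-dimensional component of $V\setminus U$ lies in $Z$. So almost all $f$ vanish identically on none of these finitely many varieties. (For finite $k$, use Lemma A. For infinite $k$, we exclude finitely many proper subspaces.) For such $f$, the set $U_f$ is dense in $V_f$. **It remains to show that $U_f$ is irreducible for almost all $f$.**

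For infinite $k$ this is classical Bertini. Indeed, for $d>\deg h$ the system $I_d$ embeds $U$ in a projective space, and every nonempty open subset of $I_d\otimes\bar k$ contains one defined over $k$.

Now let $k=\mathbb F_q$, and let $\sigma$ be the Frobenius automorphism of $\bar k/k$. Let the closure $\overline V\subset\mathbb P^n_{\bar k}$ have degree $\delta$ and have $s$ conjugates under $\sigma$. The components of $\overline V_f$ have dimension $m-1$, have total degree at most $\delta d$, and are permuted by $\sigma^s$. Call a component **visible** if it meets $U$. We must show that exactly one component is visible.

### Step 1. There are no small components

*Claim. There is $\varepsilon\in(0,\frac12)$ such that, for almost all $f$, every visible component has degree greater than $\varepsilon\delta d$.*

The proof is a variant of the count of reducible hypersurfaces in [P1, Proposition 2.7].

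Let $D\subset\overline V$ be any irreducible closed subvariety of dimension $m-1$ that meets $U$. The closure of $\rho(D\cap U)$ is a hypersurface $\{G=0\}$, with $G$ irreducible of some degree $e\le\deg D$. Let $r$ be the number of conjugates of this hypersurface, and call $(e,r)$ the *type* of $D$.

If $D$ is a component of $\overline V_f$, then $D$ has at most $s\delta d/\deg D$ conjugates. Since the coordinate projection commutes with $\sigma$, this gives
$$re\le s\delta d.\tag{1}$$

*The number of $D$ of a given type.* Scale $G$ so that one coefficient is $1$. Then all its coefficients lie in $\mathbb F_{q^r}$. Each $G$ comes from at most $B$ varieties $D$, as one sees from the fibre over a general point of $\{G=0\}$. Since $\binom{e+m}m\le(m+1)e^m$, the number of $D$ of type $(e,r)$ is at most
$$Bq^{(m+1)re^m}.\tag{2}$$

*The probability that $f$ vanishes on a given $D$.* Put $t=d-\deg h$. Write $f=f_0+hg$, where $g$ is a uniform polynomial over $k$ of degree at most $t$ in the $m$ coordinates of $\rho$.

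Fix $f_0$. If two choices of $g$ both make $f$ vanish on $D$, their difference is divisible by $G$. It is then divisible by the product of the $r$ conjugates of $G$, which has degree $re$. So the probability is at most $q^{-\mu}$, where $\mu$ counts the monomials in $m$ variables with degree in $(t-re,t]$.

The number of monomials of degree $j$ is nondecreasing in $j$. Hence, for large $d$ and all types satisfying (1),
$$\mu\ \ge\ \min\Big(1,\frac{re}{t+1}\Big)\binom{t+m}{m}\ \ge\ c\,re\,d^{m-1},\tag{3}$$
where $c>0$ depends only on $m,s,\delta$.

*The union bound.* Choose $\varepsilon\in(0,\frac12)$ with $(m+1)(\varepsilon\delta)^{m-1}\le c/2$. A visible component of degree at most $\varepsilon\delta d$ has a type satisfying (1) and $e\le\varepsilon\delta d$. By (2) and (3), such a component exists with probability at most
$$\sum_{re\le s\delta d}Bq^{-c\,re\,d^{m-1}/2}\ \le\ B(s\delta d)^2q^{-cd^{m-1}/2}.$$
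This tends to $0$ because $m\ge2$, proving the claim.

At most $1/\varepsilon$ components have degree greater than $\varepsilon\delta d$, and $\sigma^s$ permutes them. Put $N=s\cdot\lfloor1/\varepsilon\rfloor!$. For almost all $f$ we conclude:
$$\text{every visible component has degree}>\varepsilon\delta d\text{ and is stable under }\sigma^N.\tag{4}$$

### Step 2. There is a component of nearly full degree

We detect this component on curves. The idea of certifying irreducibility by many independent reductions goes back at least to van der Waerden [vdW]. Charles [Ch] also restricts to many curves, in an arithmetic setting where [CP] is an input.

Fix $\ell\geq 1$. By classical Bertini, choose linear subspaces $L_1,\dots,L_\ell\subset\mathbb P^n_{\bar k}$ of codimension $m-1$ such that each $C_i=\overline V\cap L_i$ is an integral curve of degree $\delta$ meeting $U$. A general linear subspace misses any given point, so we may take the $C_i$ pairwise non-conjugate.

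Say that $C_i$ **succeeds** if $f|_{C_i}\ne0$ and $f$ vanishes on a set of at least $(1-\varepsilon)\delta d$ points of $C_i\cap U$ lying in a single $\sigma^N$-orbit.

*If (4) holds and some $C_i$ succeeds, then exactly one component is visible.* Indeed, a component $D$ through one of these points is visible. It is therefore stable under $\sigma^N$ and contains all of them. The set $D\cap L_i\subset(C_i)_f$ is finite, so Bézout gives $\deg D\ge(1-\varepsilon)\delta d$. By (4), there is no room for a second visible component.

*The curves succeed independently.* The images $\Gamma_i\subset\mathbb P^n_k$ of the $C_i$ are distinct integral curves. Choose a multiple $h_i$ of $h$ that vanishes on every $\Gamma_j$ with $j\ne i$, but not on $\Gamma_i$. Write
$$f=f_0+h_1g_1+\dots+h_\ell g_\ell,$$
with independent uniform forms $g_i$ of degree $d-\deg h_i$. Fix $f_0$. Then $f|_{C_i}$ depends only on $g_i$, so the successes are independent.

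*Each curve succeeds with probability at least $\varepsilon/(10N)$ for large $d$, uniformly in $f_0$.* Write $C=C_i$, $\Gamma=\Gamma_i$ and $t=d-\deg h_i$. Let $C$ have $\nu$ conjugates and put $Q=q^\nu$. Then $C$ is defined over $\mathbb F_Q$ and $\deg\Gamma=\nu\delta$. Consider the $\sigma^\nu$-orbits $P\subset C(\bar k)$ whose size $r$ satisfies
$$(1-\varepsilon)\delta d\le r\le(1-\varepsilon/2)\delta d,\qquad r\equiv1\pmod N.\tag{5}$$
For large $d$ there are at least $Q^r/(2r)$ orbits of each such size. Since $r$ is prime to $N$, each $P$ lies in a single $\sigma^N$-orbit.

For large $d$ these orbits avoid any fixed finite set. So $P$ lies in $U$ and avoids the zeros of $h_i$ and the singular points of $\Gamma_{\bar k}$. In particular it meets no other conjugate of $C$. Thus $P$ defines a smooth closed point of $\Gamma$ with residue field $\mathbb F_{Q^r}$.

The line bundle $\mathcal O_\Gamma(t)(-P)$ has degree $\nu(\delta t-r)\ge\nu\varepsilon\delta d/2-O(1)$. By Serre vanishing and Riemann–Roch, both maps
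$$H^0(\mathbb P^n_k,\mathcal O(t))\to H^0(\Gamma,\mathcal O(t))\to\mathbb F_{Q^r}$$
are onto for large $d$. Therefore
$$\Pr(f|_P=0)=Q^{-r},\qquad \Pr(f|_C=0)\le q^{-h^0(\Gamma,\mathcal O(t))}=O(Q^{-\delta d}).$$
By (5), the event "$f|_P=0$ and $f|_C\ne0$" has probability at least $Q^{-r}/2$ for large $d$.

These events are disjoint for different $P$, because $r>\delta d/2$ and a nonzero $f|_C$ has at most $\delta d$ zeros. So, for large $d$, the curve $C$ succeeds with probability at least
$$\sum_{r\text{ as in }(5)}\frac{Q^r}{2r}\cdot\frac{Q^{-r}}2\ \ge\ \Big(\frac{\varepsilon\delta d}{2N}-1\Big)\frac1{4\delta d}\ \ge\ \frac{\varepsilon}{10N}.$$

We conclude that
$$\limsup_{d\to\infty}\ \Pr(U_f\text{ is not irreducible})\le\Big(1-\frac\varepsilon{10N}\Big)^{\ell}.$$
The constants $\varepsilon$ and $N$ do not depend on $\ell$. Letting $\ell\to\infty$ proves Theorem 1. ∎

## 3. Transversality

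Let $k$ be any field and $Y\subset\mathbb P^n_k$ a subscheme. Call $f$ **transverse** to $Y$ if its jet
$$(f(x),df(x))\in\kappa(x)\oplus(\Omega_{Y/k}\otimes\kappa(x))$$
is nonzero at every $x\in Y$. This does not depend on the chart used to dehomogenize $f$.

Elements of $\mathfrak m_{Y,x}^2$ have zero jet. So if $f$ is transverse, $Y_f$ is regular wherever $Y$ is, even when $k$ is imperfect. By the Jacobian criterion it is also smooth wherever $Y$ is.

**Proposition B.** *Suppose $Z$ is thin on $Y$. Let $T\subset\mathbb P^n_k\setminus Z$ be finite. Let $F$ be a finite set of closed points of $Z\setminus Y$, with a proper subspace $J_x\subset\mathcal I_Z\otimes\kappa(x)$ given for each $x\in F$. Then many $f$ are transverse to $Y$, are nonzero at each point of $T$, and have image outside $J_x$ for each $x\in F$.*

Over finite fields the proof is Poonen's sieve [P1]; see [Be] for a related general formulation. The normal form below lets us run it once, for points on and off $Z$ together.

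*Proof.* **A normal form.** We partition $Y$ into finitely many irreducible locally closed sets $W$, each in a standard chart with coordinates $y_1,\dots,y_n$. With $w=\dim W$, each $W$ will carry forms $h_0,\dots,h_w\in I$, a polynomial $u$ with no zero on $W$, and operators
$$\lambda_i=a_i+\sum_jb_{ij}\,\partial/\partial y_j\qquad(0\le i\le w)$$
with polynomial coefficients, such that:

- (a) on $W$ we have $\lambda_i(h_i)=u$, and $\lambda_i(h_j)=0$ for $j\ne i$;
- (b) if the jet of $f$ vanishes at $x\in W$, then every $\lambda_i(f)$ vanishes at $x$.

By Noetherian induction, it suffices to construct these data on a dense open subset of $\overline{\{\xi\}}$ for each $\xi\in Y$. Put $w=\dim\overline{\{\xi\}}$. The jets at $\xi$ of forms in $I$ span a space of dimension greater than $w$:

- If $\xi\in Z$, they span the kernel of the surjection $\Omega_Y\otimes\kappa(\xi)\to\Omega_{Y\cap Z}\otimes\kappa(\xi)$, and thinness applies.
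- If $\xi\notin Z$, take $h\in I$ with $h(\xi)\ne0$. The jets of $h,y_1h,\dots,y_nh$ span the whole jet space, of dimension $1+\operatorname{edim}_\xi Y\ge1+w$.

Choose $h_0,\dots,h_w$ with independent jets, and linear functionals dual to them. Clearing a common denominator $u$ gives operators $\lambda_i$ satisfying (a). Their derivation parts kill the equations of $Y$ at $\xi$, and hence at every specialization of $\xi$, which gives (b). Finally, remove the zeros of $u$.

Call $x\in W$ **bad** if all the $\lambda_i(f)$ vanish at $x$. By (b), the jet of $f$ is nonzero at every point that is not bad.

**Infinite fields.** For large $d$, by (a), badness at a geometric point of $W$ imposes $w+1$ independent linear conditions on $f$. The pairs $(x,f)$ with $x\in W$ bad therefore form a variety of dimension less than $\dim I_d$, which cannot dominate $I_d$. Each point of $T\cup F$ excludes only a proper subspace of $I_d$. This proves the proposition for infinite $k$.

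**Finite fields.** Let $k=\mathbb F_q$ have characteristic $p$. Fix $W$, put $t=\lfloor(d-\max_j\deg h_j)/p\rfloor$, and write
$$f=f_0+g_0^ph_0+\dots+g_w^ph_w$$
with independent uniform polynomials $g_j$ of degree at most $t$. On $W$ we have
$$\lambda_i(f)=\lambda_i(f_0)+u\,g_i^p.$$
Given $f_0$, these $w+1$ functions are independent. By Lemma A, each vanishes at a given $x\in W$ with probability at most $q^{-\min(t,\deg x)}$.

*Points of degree at most $t$.* Such a point $x$ is bad with probability at most $\beta_x:=q^{-(w+1)\deg x}$. Since $W$ has $O(q^{wr})$ closed points of degree $r$, the sum $\sum_x\beta_x$ over all its closed points converges.

*Points of degree greater than $t$, closed or not.* Put $W_0=W$ and $W_{i+1}=W_i\cap\{\lambda_i(f)=0\}$. The set $W_i$ does not depend on $g_i$, and it has $O(d^i)$ components by Bézout. So, outside an event of probability $O(d^wq^{-t})=o(1)$, no $\lambda_i(f)$ vanishes at a generic point of $W_i$ of degree greater than $t$.

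In that case, by induction on $i$, each component of $W_i$ either is a closed point of degree at most $t$ or has dimension at most $w-i$. Taking $i=w+1$ shows that almost all $f$ have no bad point of degree greater than $t$.

*Conclusion.* For a closed point $x\in T\cup F$, let $E_x$ be the event that the required condition at $x$ fails. For any other closed point $x\in Y$, let $E_x$ be the event that $x$ is bad. (At points of $T$, the condition $f(x)\ne0$ already makes the jet nonzero.)

The event $E_x$ depends only on the image of $f$ in $\mathcal I_{Z,x}/\mathfrak m_x^2\mathcal I_{Z,x}$. For any finite set of closed points and large $d$, Serre vanishing shows that $I_d$ maps onto the product of these groups. The corresponding events are then independent, with probabilities $p_x$ that do not depend on $d$. Every $p_x$ is less than $1$, and $p_x\le\beta_x$ outside $T\cup F$. Hence $\prod_x(1-p_x)>0$.

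Lemma A handles the non-closed points of $T$. For every large $R$, the lower limit of the probability that all the required conditions hold is therefore at least
$$\prod_{\deg x\le R}(1-p_x)-\sum_{R<\deg x<\infty}\beta_x.$$
This is positive when $R$ is large. ∎

## 4. Serre's conditions and the proof of Theorem 2

The depth argument is that of [GK, §3], reproved here in short form.

**Lemma C.** *Let $X$ be a subscheme of projective space over a field or a discrete valuation ring.*

1. *There is a finite set $\Sigma\subset X\setminus X_{\rm reg}$ that contains $\Sigma^b(X')$ for every $b$ and every open $X'\subset X$ satisfying $S_b$.*
2. *Let $X'\subset X$ be open and satisfy $R_a+S_b$. If a hypersurface $H$ misses $\Delta(X)\cup\Sigma^b(X')$ and $X_{\rm reg}\cap H$ is regular, then $X'\cap H$ satisfies $R_a+S_b$.*

*Proof.* (1) Put $\gamma(x)=\dim\mathcal O_{X,x}-\operatorname{depth}\mathcal O_{X,x}$. Let $\Sigma$ consist of the generic points of the finitely many nonempty closed sets $\{\gamma\ge j\}$ with $j\ge1$.

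Suppose $x\in\Sigma^b(X')\setminus\Sigma$. Then $x$ has a proper generization $y$ with $\gamma(y)\ge\gamma(x)>0$. Condition $S_b$ forces $\operatorname{depth}\mathcal O_{X,y}\ge b$. So $\dim\mathcal O_{X,y}\ge b+\gamma(x)=\dim\mathcal O_{X,x}$, which is impossible.

(2) Let $x\in X'\cap H$. The equation of $H$ is a nonzerodivisor at $x$, so it lowers both depth and dimension by one. Since $x\notin\Sigma^b(X')$, the ring $\mathcal O_{X,x}$ is Cohen–Macaulay or has depth at least $b+1$. This gives $S_b$.

If $\dim\mathcal O_{X\cap H,x}\le a$, then every proper generization of $x$ in $X$ is regular, by $R_a$. Since $x$ is not a generic point of $X\setminus X_{\rm reg}$, it lies in $X_{\rm reg}$. This gives $R_a$. ∎

For $x\in Z\cap X$, put
$$J_x=\ker\big(\mathcal I_Z\otimes\kappa(x)\to\mathfrak m_{X,x}/\mathfrak m_{X,x}^2\big).\tag{6}$$

*Proof of Theorem 2.* Add $\Sigma\setminus Z$ to $T$. In case (i), apply Proposition B with $Y=X_{\rm reg}$ and $F=\emptyset$.

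In case (ii), apply it with $Y=X_{\rm reg}\setminus Z$, with $F=X_{\rm reg}\cap Z$, and with $J_x$ as in (6). These subspaces are proper, because $\mathcal I_Z\mathcal O_{X,x}=\mathfrak m_{X,x}$, and this ideal is nonzero since $x\notin\Delta(X)$.

In both cases we obtain (1) and (2). Lemma C gives (3). Theorem 1 and (3) give (4), since a reduced scheme over a perfect field is geometrically reduced. ∎

## 5. Discrete valuation rings

Let $A$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. Let $X\subset\mathbb P^n_A$ be a subscheme whose fibres $X_K$ and $X_k$ both have positive dimension. Write $\overline X$ for its scheme-theoretic closure.

Let $Z\subset\mathbb P^n_A$ be closed, possibly empty. Assume that $Z\cap\overline X$ is finite and flat over $A$, that it lies in $X_{\rm reg}$, and that
$$\mathcal I_Z\mathcal O_{X,x}\not\subset\mathfrak m_{X,x}^2\qquad\text{for all }x\in Z\cap X.\tag{7}$$

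**Theorem 3.** *Let $T\subset\overline X\setminus Z$ be finite. For every large $d$, infinitely many $A$-flat hypersurfaces $H\supset Z$ of degree $d$ have all the following properties.*

1. *$H$ misses $T\cup\Delta(X)$, and $X\cap H\to\operatorname{Spec}A$ is onto.*
2. *$X_{\rm reg}\cap H$ is regular. If $Z_K$ is thin on $(X_K)_{\rm sm}$, then $(X_K)_{\rm sm}\cap H$ is smooth.*
3. *If $X$ satisfies $R_a+S_b$, so does $X\cap H$.*
4. *If $X_K$ is irreducible of dimension at least $2$, then $X_K\cap H$ is irreducible. If also $X$ is irreducible (resp. integral), so is $X\cap H$.*

Take $Z=\emptyset$ and let $T$ be the set of associated points of $X_k$. This gives [GK, Theorems 6.6 and 6.8] and their corollaries.

For nonempty $Z$, the theorem is a corrected form of [GK, Theorem 6.7], which omits (7) and the thinness condition in (2). Neither can be omitted, even for $X=\mathbb P^1_A$ and $Z$ reduced. No regular hypersurface contains $\{y(y-\pi)=0\}$. If $\operatorname{char}K=p$, no hypersurface with smooth generic fibre contains $\{y^p=\pi\}$.

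*Proof.* As in [JS] and [GK], we choose a form on the special fibre and then take a general lift.

**Enlarging $T$.** By (7), $Z$ contains no generic point of $X$. Since $Z\cap X\subset X_{\rm reg}$, it misses $\Delta(X)\cup\Sigma$. By flatness, each $x\in Z\cap X_k$ has a proper generization in $Z\cap X$, so $\dim\mathcal O_{X,x}\ge2$. Thus $Z$ contains no generic point of $X_k$ either. Add $\Delta(X)$, $\Sigma$ and the generic points of $X_k$ to $T$.

Also choose a closed integral curve $C$ in each fibre of $X$. Add to $T$ the finite set $\overline C\setminus C\subset\overline X\setminus X$, where the closure is taken in that fibre of $\mathbb P^n_A$. Every hypersurface meets $\overline C$. So a hypersurface missing $T$ meets both fibres of $X$. Its equation is nonzero modulo $\pi$, so it is flat over $A$.

**The special fibre.** Put $M=H^0(\mathcal I_Z(d))$, with $d$ large. We seek $f_0\in M$ that

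- is nonzero at the points of $T$ in the special fibre,
- has reduction modulo $\pi$ transverse to $X_k\setminus Z$, and
- lies outside $\mathfrak m_{X,x}^2$ for each $x\in Z\cap X_k$.

These conditions depend only on $f_0|_{\overline X}$. By Serre vanishing, $M$ and $H^0(\mathcal I_{Z\cap\overline X}(d))$ have the same restriction to $\overline X$. To find $f_0$, we may therefore assume that $Z$ is flat over $A$.

Then $\mathcal I_Z/\pi\mathcal I_Z=\mathcal I_{Z_k}$, and $M$ maps onto $H^0(\mathcal I_{Z_k}(d))$. Apply Proposition B over $k$ with $Y=X_k\setminus Z$, with $F=X_k\cap Z$, and with the subspaces (6), which are proper by (7). Lifting gives $f_0$. Every $f\in f_0+\pi M$ satisfies the same three conditions.

**The generic fibre.** The field $K$ is infinite. Apply Proposition B over $K$ with $Y=X_K\setminus Z$, with $F=X_K\cap Z$, with the subspaces (6), and with the remaining points of $T$. When $Z_K$ is thin on $(X_K)_{\rm sm}$, apply it also with $Y=(X_K)_{\rm sm}$ and $F=\emptyset$. In the situation of (4), also apply Theorem 1 to $X_K$.

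Together these give a nonempty Zariski open subset of $M\otimes K$. The coset $f_0+\pi M$ is Zariski dense in $M\otimes K$, because $M$ is free and $A$ is infinite. Since $M$ has rank at least $2$ for large $d$, the coset contains infinitely many pairwise non-proportional $f$ in this open set.

**Conclusion.** For each such $f$, the hypersurface $H=H_f$ misses $T$, and $f\notin\mathfrak m_{X,x}^2$ for every $x\in X$. By our choices, (1), (2) and the first assertion of (4) hold. Lemma C gives (3).

Finally, suppose that $X$ is irreducible in (4). A generic point of $X\cap H$ has codimension one in $X$. If it lay in $X_k$, it would be a generic point of $X_k$, and $H$ misses those. So $X_K\cap H$ is dense in $X\cap H$, which is therefore irreducible. Integrality follows from (3). ∎
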